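\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\Sp{\mathbb S^2}
\newcommand\ve{\varepsilon}
\newcommand\Ao{\mathring A}
\newcommand\mH{m_{\mathrm H}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\Rm{Rm}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\id{id}

\begin{document}
\title[Asymptotic flatness and CMC-spheres]{A short proof of the characterization of
asymptotic flatness by CMC-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

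\begin{abstract}
Nerz showed that a Riemannian three-manifold is asymptotically flat with non-zero mass
exactly when its end is covered by a suitable family of spheres of constant mean
curvature (CMC). We give a short, self-contained proof of this theorem. It uses no
uniformization and no blow-up analysis, and it shows that the assumption on the
instability of the spheres is superfluous.
\end{abstract}
\maketitle

\section{Introduction}

Huisken--Yau \cite{HY} and Ye \cite{Ye} constructed foliations by CMC-spheres near
infinity in manifolds asymptotic to the Schwarzschild metric. After work of Metzger
\cite{Me} and Huang \cite{Hu}, Nerz \cite{N1} obtained such a foliation in every
asymptotically flat three-manifold of non-zero mass. Eichmair--Koerber \cite{EK} found a
shorter construction, assuming decay of three derivatives of the metric. In
\cite[Thm~4.1]{N2}, Nerz proved the converse and so characterized asymptotic flatness
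without coordinates. We know of no other proof of the converse; see \cite[Sect.~5]{CM}
for a recent survey. Here we reprove the characterization. It can be summarized as
follows.

\begin{corollary}[Short form of Theorem~\ref{main} and Remark~\ref{stable}]
Let $\ve\in(0,\frac12)$. A Riemannian three-manifold is
$C^2_{\frac12+\ve}$-asymptotically flat with non-zero mass if and only if it is covered,
outside a compact set, by a locally unique family $\{\Sigma_\sigma\}_{\sigma>\sigma_0}$
of pairwise disjoint spheres on which
\[
 H\equiv\tfrac2\sigma,\qquad c^{-1}\le|\mH|\le c,\qquad
 \sigma^{\frac52+\ve}|\Ric|+\sigma^{3+\ve}|S|\le c ,
\]
where $\sigma_0$ is large in terms of $\ve$ and $c$. The mass is positive if and only if
the large spheres are stable.
\end{corollary}

The proof in \cite{N2} begins with an estimate of Schoen--Simon--Yau type, for which the
instability of the spheres has to be controlled. It then develops an
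$L^p$-uniformization theorem by concentration-compactness, using theorems of
Brezis--Merle and Chen--Li. With it, the umbilicity and spectral estimates of \cite{N1}
are transferred to the spheres, and their metrics, curvatures and eigenfunctions are
followed along the family. We replace these steps by three observations.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The Gau\ss\ equation bounds the curvature of a CMC-sphere from \emph{above} for
free. Bol's inequality turns this into an isoperimetric inequality, and an integration
over level sets then shows that the sphere is almost umbilic.
\item A single integral identity makes the stability operator invertible and bounds the
lapse function of the family by a flux of the Einstein tensor. No parametrization of the
sphere is needed.
\item This flux is small. To see it, we transport one vector field to infinity along the
family and use the conformal invariance of its Dirichlet energy.
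\end{enumerate}
It follows that the end is bi-Lipschitz to a Euclidean one.

Two further theorems are quoted without proof in \cite{N2}: the construction of
coordinates by Bando--Kasue--Nakajima \cite{BKN} and the existence theorem of \cite{N1}.
We prove what is needed of both in two short appendices. Apart from textbook geometry
and analysis, our only input is therefore Bol's inequality. The Sobolev variant
\cite[Thm~4.6]{N2} and the results of \cite{N2} on linear momentum are not treated.

Several ideas are borrowed. The smoothness of the family is obtained as in \cite{N2}.
Bochner's formula was used to find the mass in the spectrum of the stability operator in
\cite{N1}, where this idea is credited to Huang. Flux integrals of the curvature control
the lapse function in \cite{N1} as well, but there a chart is available.
Lemma~\ref{hopf} is a quantitative form of Hopf's argument for CMC-spheres, and
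Lemma~\ref{sup} is a level set argument in the manner of Talenti \cite{Ta}. The mass is
expressed through a frame as in Bartnik \cite{Ba}, and Hawking masses of nearly round
surfaces were studied by Shi--Wang--Wu \cite{SWW}. The sources for the appendices are
named there.

\section*{Structure of the paper}
Section~\ref{notation} fixes the definitions. Section~\ref{regularity} contains the
estimates on a single sphere. The main theorem is stated and proved in
Section~\ref{mainsec}. Appendices~\ref{coordinates} and~\ref{existence} construct the
coordinates and the foliation, respectively.

\section{Assumptions and notation}\label{notation}

Throughout, $(M,g)$ is a smooth connected Riemannian three-manifold without boundary. It
need not be complete. We write $D$, $\Rm$, $\Ric$, $S$ and $G=\Ric-\frac12Sg$ for its
connection and curvatures, and recall that $|\Rm|\le C|\Ric|$. On a surface $\Sigma$
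with unit normal $\nu$, the symbols $\gamma$, $\nabla$, $\Delta$ and $K$ denote the
induced metric, connection, Laplacian and Gau\ss\ curvature. We put $A=D\nu$ and
$H=\tr A$, and $\Ao$ is the trace-free part of $A$. Thus round spheres have $H>0$,
opposite to the sign in \cite{N2}. A normal variation with speed $u$ changes $H$ by
$-Lu$, where
\[
 L=\Delta+|A|^2+\Ric(\nu,\nu)
\]
is the stability operator. Norms $\|\cdot\|_p$ and unlabelled integrals are taken over
$\Sigma$, and a bar denotes the mean value. The round metric of $\Sp$ is $\Omega$. We
fix $\ve\in(0,\frac12)$ and put $\tau=\frac12+\ve$.

\begin{definition}[Asymptotic flatness and mass]
$(M,g)$ is \emph{$C^2_{\frac12+\ve}$-asymptotically flat} if there is a diffeomorphism
$x$ from the complement of a compact set onto $\R^3\setminus\overline{B_1}$ in which
\[
 |g_{ij}-\delta_{ij}|+|x|\,|\Gamma_{ij}^k|+|x|^2|\Ric_{ij}|+|x|^{\frac52}|S|
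 \le C|x|^{-\tau}.
\]
Its \emph{ADM-mass} is
$m=\frac1{16\pi}\lim_{R\to\infty}\int_{|x|=R}
\sum_{i,k}(\partial_ig_{ik}-\partial_kg_{ii})\,x^k/R$.
\end{definition}

\begin{definition}[Regular spheres]
An embedded sphere $\Sigma\subset M$ is \emph{$c$-regular of radius $\sigma$} if
$H\equiv2/\sigma$, if its Hawking mass
$\mH=\sqrt{|\Sigma|/16\pi}\,\big(1-\frac1{16\pi}\int H^2\big)$ satisfies
$c^{-1}\le|\mH|\le c$, and if\footnote{This is the decay in \cite[Cor.~1.1]{N2}. The
factor $|H|^{1/2}$ in \cite[Def.~2.6]{N2} has to be read as $|H|^{-1/2}$.}
\[
 \sigma^{\frac52+\ve}|\Ric|+\sigma^{3+\ve}|S|\le c\qquad\text{on }\Sigma .
\]
It has \emph{$\alpha$-controlled instability} if $-\int vLv\ge\alpha\int v^2$ whenever
$\bar v=0$. It is \emph{stable} if this holds with $\alpha=0$.
\end{definition}

\begin{definition}[Local uniqueness]
Fix $p\in(2,\infty]$. A family $\{\Sigma_\sigma\}_{\sigma>\sigma_0}$ is \emph{locally
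unique} if, for each $\sigma$, it contains every normal graph over $\Sigma_\sigma$ that
has sufficiently small $W^{2,p}$-norm and constant mean curvature in $(0,2/\sigma_0)$.
\end{definition}

\begin{remark}[The end]\label{end}
The compact set omitted by a chart or by a family of spheres is understood to be
non-empty. This only discards the degenerate case in which $M\cong\R\times\Sp$ has a
second, incomplete end; our proofs then apply to the outer end.

Suppose that $\mathcal K\ne\emptyset$ is compact, that
$M\setminus\mathcal K\cong(t_0,\infty)\times\Sp$, and that $g$ is uniformly equivalent
to $dt^2+t^2\Omega$ on each set $\{t\ge a\}$. Then $M\setminus\{t>a\}$ is compact.
Indeed, points with large $t$ are far from $\mathcal K$, so the sets $\{t\ge a\}$ are
closed. As $M$ is connected, each set $\{t<a\}$ therefore meets any given compact
neighbourhood of $\mathcal K$. For $a$ near $t_0$, this connected set avoids the boundary
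of the neighbourhood and so lies inside it.
\end{remark}

We say that we work \emph{at unit scale} when $g$ is replaced by $\sigma^{-2}g$ and a
chart $x$ by $x/\sigma$. Errors are measured by
\[
 \delta=\sigma^{-\tau},\qquad \eta=\sigma^{-1-\ve},\qquad\text{which satisfy}\qquad
 \sigma^{-1}\le\delta,\quad\delta^2\le\eta,\quad\sigma\eta=\sigma^{-\ve}.
\]
At unit scale, a regular sphere has $H=2$, $G=O(\delta)$ and $S=O(\eta)$. Let $\pm f$,
with $f\ge0$, be the eigenvalues of $\Ao$. The Gau\ss\ and Codazzi equations give
\begin{equation}\label{gauss}
\begin{gathered}
 K=1-f^2-G(\nu,\nu),\qquad \dv\Ao=G(\nu,\cdot)|_{T\Sigma},\\
 L=\Delta+2+V\quad\text{with}\quad V=2f^2+G(\nu,\nu)+\tfrac12S .
\end{gathered}
\end{equation}
In terms of the rescaled area, the original Hawking mass is
\begin{equation}\label{hawking}
 \mH=\sigma\sqrt{|\Sigma|/16\pi}\,\big(1-|\Sigma|/4\pi\big).
\end{equation}

\section{Regularity of the spheres}\label{regularity}

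In this section, $\Sigma$ is a $c$-regular sphere of radius $\sigma\ge\sigma_*$, viewed
at unit scale. The threshold $\sigma_*$, which we increase finitely many times, and all
constants depend only on $\ve$ and $c$.

\subsection{Isoperimetry and umbilicity}
Bol's inequality (\cite{Bo}, see also \cite[\S4]{Os}) states that a smooth Riemannian
disc with area $a$, boundary length $\ell$ and curvature $K\le K_0$ satisfies
$\ell^2\ge a(4\pi-K_0a)$.

\begin{lemma}[Area and isoperimetry]\label{iso}
We have $\|f\|_2^2=O(\delta)$ and
\begin{equation}\label{area}
 (C\sigma)^{-1}\le\big||\Sigma|-4\pi\big|\le C\sigma^{-1}.
\end{equation}
Every smooth domain $U\subset\Sigma$ and every smooth function $\varphi$ satisfy
\begin{equation}\label{poincare}
 \pi\min\{|U|,|\Sigma\setminus U|\}\le|\partial U|^2,\qquad
 \|\varphi-\bar\varphi\|_1\le C\|\nabla\varphi\|_1 .
\end{equation}
\end{lemma}
\begin{proof}
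By \eqref{gauss}, $K\le K_0:=1+C\delta$, so Gau\ss--Bonnet gives $|\Sigma|\ge2\pi$. Now
\eqref{area} follows from \eqref{hawking} and the bounds on $\mH$. Integrating the
Gau\ss\ equation gives $\int f^2=|\Sigma|-4\pi+O(\delta)=O(\delta)$.

Each component of $\partial U$, of length $\ell_j$, bounds a disc $U_j$ with
$|U_j|\le|\Sigma|/2\le3\pi/K_0$. Hence $\pi|U_j|\le\ell_j^2$ by Bol's inequality. The
parity of $1_U+\sum_j1_{U_j}$ does not change across $\partial U$, so it is constant off
$\partial U$. Therefore the discs cover $U$ or its complement, which proves the first
inequality in \eqref{poincare}. It implies
$\min\{|U|,|\Sigma\setminus U|\}\le C|\partial U|$. The second inequality follows by
applying this and the coarea formula above and below a median of $\varphi$.
\end{proof}

\begin{lemma}[Bounding a maximum]\label{sup}
Let $\varphi\ge0$ be continuous, and smooth where it is positive, with maximum
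$\Lambda>0$. Let $a(t)$ be the area of $\{\varphi>t\}$ and $\ell(t)$ the length of
$\{\varphi=t\}$. Suppose that $\alpha,\beta\ge0$ and
\[
 \int_{\{\varphi=t\}}|\nabla\varphi|\le\alpha\Lambda\,a(t)+\beta\,\ell(t)
\]
for all regular values $t\in(0,\Lambda)$. Then $\Lambda\le7\beta$ or
$(1+\alpha)\,a(\Lambda/2)\ge1$.
\end{lemma}
\begin{proof}
Assume $(1+\alpha)a(\Lambda/2)<1$. For regular $t\in(\Lambda/2,\Lambda)$ we then have
$0<\pi a\le\ell^2$. The coarea formula and Cauchy--Schwarz give
$\ell^2\le-a'\,(\alpha\Lambda a+\beta\ell)$, hence
\[
 1\le-a'\Big(\frac{\alpha\Lambda}\pi+\frac\beta{\sqrt{\pi a}}\Big).
\]
As $a$ is monotone, integration over $(\Lambda/2,\Lambda)$ yields
$\Lambda/2\le\Lambda/\pi+2\beta/\sqrt\pi$. Thus $\Lambda\le7\beta$.
\end{proof}

\begin{lemma}[Trace-free tensors]\label{hopf}
Let $B$ be a smooth trace-free symmetric tensor on $\Sigma$ with eigenvalues
$\pm\varphi$, where $\varphi\ge0$. For every regular value $t>0$ of $\varphi$,
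\begin{equation}\label{level}
 \int_{\{\varphi=t\}}|\nabla\varphi|+2t\int_{\{\varphi>t\}}K
 \le\int_{\{\varphi=t\}}|\dv B| .
\end{equation}
Moreover, $\int K\varphi^2\le\frac14\int|\dv B|^2$.
\end{lemma}
\begin{proof}
Where $\varphi>0$, write $B=\varphi(E_1\otimes E_1-E_2\otimes E_2)$ in a local
orthonormal frame, and let $\nabla E_1=\omega\otimes E_2$. Then
\[
 X:=B^{-1}\dv B=\nabla\log\varphi+2\big(\omega(E_2)E_1-\omega(E_1)E_2\big).
\]
The field in brackets has divergence $d\omega(E_1,E_2)=-K$. Hence
$\dv(\nabla\log\varphi-X)=2K$. Since $|X|=|\dv B|/\varphi$, the divergence theorem on
$\{\varphi>t\}$ gives \eqref{level}. Integrating \eqref{level} in $t$ gives
$\int(|\nabla\varphi|^2+K\varphi^2)\le\int|\dv B||\nabla\varphi|$, which implies the
last claim.
\end{proof}

\begin{proposition}[Umbilicity]\label{umbilic}
We have $|\Ao|=O(\delta)$. Consequently $K=1+O(\delta)$, $V=O(\delta)$, and
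\begin{equation}\label{V}
 V=1-K+O(\eta)=G(\nu,\nu)+O(\eta).
\end{equation}
\end{proposition}
\begin{proof}
We may assume $\Lambda:=\max f>0$. By \eqref{gauss}, $K\ge-\Lambda^2$ and
$|\dv\Ao|\le C\delta$. So \eqref{level} allows us to apply Lemma~\ref{sup} to $f$, with
$\alpha=2\Lambda^2$ and $\beta=C\delta$. Its second alternative implies
$1\le(4\Lambda^{-2}+8)\|f\|_2^2$. As $\|f\|_2$ is small, we get in either case
\[
 \Lambda\le C(\delta+\|f\|_2).
\]
In particular $\Lambda$ is small, so $K\ge\frac12$. Lemma~\ref{hopf} now improves the
$L^2$-bound to $\|f\|_2=O(\delta)$, and hence $\Lambda=O(\delta)$. The rest follows from
\eqref{gauss}.
\end{proof}

\subsection{The stability operator and the lapse function}

\begin{proposition}[Almost Jacobi fields]\label{jacobi}
Let $v$ be smooth with $\|v\|_2\le1$ and $\|Lv\|_2=O(\delta)$, and put
$T=\nabla^2v+v\gamma$. Then $\|\nabla v\|_2\le2$, $\|T\|_2=O(\delta)$, and
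\begin{equation}\label{form}
 \int vLv=\Big(1-\frac{4\pi}{|\Sigma|}\Big)\int\big(v^2+|\nabla v|^2\big)+O(\eta).
\end{equation}
In particular,
\begin{equation}\label{coercive}
 \|v\|_2^2\le C\sigma\Big|\int vLv\Big|+C\sigma^{-\ve},
\end{equation}
and $L$ is invertible.
\end{proposition}
\begin{proof}
Put $w=\tr T=\Delta v+2v=Lv-Vv$. Then $\|w\|_2=O(\delta)$, and so $\|\nabla v\|_2\le2$.
Split $v=v_1+v_2$ and $w=w_1+w_2$ according to the eigenvalues $\le3$ and $>3$ of
$-\Delta$. As $K>0$, Bochner's formula gives
$\|\nabla^2v_2\|_2\le\|\Delta v_2\|_2\le3\|w\|_2$. The trace-free part of $\nabla^2v_1$
has divergence $\frac12\nabla w_1+(K-1)\nabla v_1$. This is $O(\delta)$ in $L^2$, since
$\|\nabla w_1\|_2\le\sqrt3\,\|w\|_2$. By Lemma~\ref{hopf}, that trace-free part is
$O(\delta)$ in $L^2$ too. Hence $\|T\|_2=O(\delta)$.

Bochner's formula $\int|\nabla^2v|^2=\int\big((\Delta v)^2-K|\nabla v|^2\big)$ can be
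rewritten as
\[
 \int vw=\int(1-K)|\nabla v|^2+\int\big(w^2-|T|^2\big).
\]
Add $\int Vv^2$ and use \eqref{V}. With $P=v^2+|\nabla v|^2$, we obtain
$\int vLv=\int(1-K)P+O(\eta)$. Since $\nabla P=2T(\nabla v,\cdot)$, the Poincar\'e
inequality \eqref{poincare} gives $\|P-\bar P\|_1=O(\delta)$. Thus, by Gau\ss--Bonnet,
\[
 \int(1-K)P=\bar P\int(1-K)+O(\delta^2)=\bar P\,\big(|\Sigma|-4\pi\big)+O(\delta^2).
\]
This proves \eqref{form}, and \eqref{area} gives \eqref{coercive}. For large $\sigma$,
\eqref{coercive} rules out a solution of $Lv=0$ with $\|v\|_2=1$. So the self-adjoint
elliptic operator $L$ is invertible.
\end{proof}

If $\Sigma$ belongs to a smooth family of surfaces with $H\equiv2/\sigma$, then the
normal speed $u$ of the family, its \emph{lapse function}, solves $Lu=2$ at unit scale.
We control $u$ through the following \emph{flux condition}: for a constant $c'$ and all
smooth sections $Y$ of $TM|_\Sigma$ with $|Y|\le1$,
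\begin{equation}\label{flux}
 \Big|\int G(\nu,Y)\Big|\le c'\delta\,\big(\delta+\|D^\top Y\|_2\big).
\end{equation}
Here $D^\top Y$ is the derivative of $Y$ in directions tangent to $\Sigma$. Both
$\int G(\nu,Y)$ and $\|D^\top Y\|_2$ are scale invariant if the length of $Y$ is kept
fixed.

\begin{proposition}[The lapse function]\label{lapse}
Let $Lu=2$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item If $u$ does not change sign, then $0\le u\le C$.
\item If \eqref{flux} holds, then $|u-1|\le C\sigma^{-\ve/2}$. Here $C$ and $\sigma_*$
also depend on $c'$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $L(u-1)=-V$. If $\Lambda:=\max|u-1|\ge\delta$, then $|\Delta u|\le C\Lambda$. By
the divergence theorem, Lemma~\ref{sup} then applies to $|u-1|$ with $\alpha=C$ and
$\beta=0$, and gives $a(\Lambda/2)\ge1/C$. Thus, in any case,
\begin{equation}\label{mean}
 \|u-1\|_\infty\le C\big(\delta+\|u-1\|_1\big).
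\end{equation}
Since $\int(2+V)u=2|\Sigma|$ and $2+V\ge1$, this proves (i).

For (ii), put $\lambda=\max\{1,\|u-1\|_2\}$ and $v=(u-1)/\lambda$. Then $Lv=-V/\lambda$,
so Proposition~\ref{jacobi} applies to $v$. The field $Z=\nabla v+v\nu$ is almost
parallel, because
\[
 D_XZ=T(X)+v\Ao(X)-\Ao(X,\nabla v)\,\nu\qquad\text{gives}\qquad
 \|D^\top Z\|_2=O(\delta).
\]
Write $Z=\rho Y$ with $\rho=\sqrt{1+|Z|^2}$. Then $|Y|\le1$ and $\bar\rho\le C$, and
both $|D^\top Y|$ and $|\nabla\rho|$ are at most $|D^\top Z|$. By \eqref{flux} and
\eqref{poincare},
\[
 \int G(\nu,Z)=\bar\rho\int G(\nu,Y)+\int(\rho-\bar\rho)\,G(\nu,Y)=O(\delta^2).
\]
On the other hand, the Codazzi equation and \eqref{V} give
\[
 \int G(\nu,Z)=\int G(\nu,\nu)\,v-\int\ip\Ao T=\int Vv+O(\eta).
\]
Hence $\int vLv=-\lambda^{-1}\int Vv=O(\eta)$, and \eqref{coercive} yields
$\|v\|_2^2\le C\sigma^{-\ve}<1$. This forces $\lambda=1$, and \eqref{mean} completes the
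proof.
\end{proof}

\section{The main theorem}\label{mainsec}

\subsection{Statement}

\begin{theorem}[Characterization of asymptotic flatness, {\cite[Thm~4.1]{N2}}]
\label{main}
Let $\ve\in(0,\frac12)$. The manifold $(M,g)$ is $C^2_{\frac12+\ve}$-asymptotically flat
with mass $m\ne0$ if and only if there are constants $c>0$ and
$\sigma_0\ge\sigma_*(\ve,c)$ and a family $\{\Sigma_\sigma\}_{\sigma>\sigma_0}$ of
$c$-regular spheres such that
\begin{enumerate}[label={\normalfont(\alph*)}]
\item the family is locally unique;
\item $M\setminus\bigcup_\sigma\Sigma_\sigma$ is relatively compact;
\item $\Sigma_\sigma$ has radius $\sigma$;
\item $\Sigma_\sigma$ has $-c\,\sigma^{-3/2}$-controlled instability;
\item the spheres are pairwise disjoint.
\end{enumerate}
Every such family is a smooth foliation, and $\mH(\Sigma_\sigma)=m+O(\sigma^{-\ve})$.
All of this remains true if {\normalfont(d)} is omitted.
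\end{theorem}

\subsection{Two lemmata}

\begin{lemma}[The family is a foliation]\label{foliation}
Assume {\normalfont(a)}, {\normalfont(c)} and {\normalfont(e)}, with
$\sigma_0\ge\sigma_*(\ve,c)$. Then there is a diffeomorphism $\Phi$ from
$(\sigma_0,\infty)\times\Sp$ onto an open subset of $M$ with
$\Phi(\sigma,\Sp)=\Sigma_\sigma$. For each $s>\sigma_0$, the metric $\Phi^*g$ is
uniformly equivalent to $d\sigma^2+\sigma^2\Omega$ on $\{\sigma\ge s\}$.
\end{lemma}
\begin{proof}
We work at the original scale. As $L$ is invertible, the implicit function theorem gives
a smooth family of normal graphs over $\Sigma_\sigma$ with mean curvature $2/s$, for $s$
near $\sigma$. By (a) and (c), these graphs are the spheres $\Sigma_s$. So the whole
family is smooth, and we can parametrize it by a map $\Phi$ with
$\partial_\sigma\Phi=u\nu$. By (e), the graph functions have no zeros for $s\ne\sigma$.
Hence $u$ does not change sign on $\Sigma_\sigma$, and Proposition~\ref{lapse}(i) gives
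$0\le u\le C$.

We now verify \eqref{flux} on a given sphere $\Sigma_s$. Extend $Y$ to $\sigma\ge s$, as
a field along $\Phi$, by $D_\sigma Y=0$. Then $|Y|\le1$ everywhere. Put
\[
 \mathcal E(\sigma)=\int_{\Sigma_\sigma}|D^\top Y|^2,\qquad
 \mathcal F(\sigma)=\int_{\Sigma_\sigma}G(\nu,Y).
\]
In coordinates on $\Sp$, we have $D_\sigma D_aY=\Rm(u\nu,\partial_a\Phi)Y$. Since the
spheres are two-dimensional, the mean curvature drops out of
$\partial_\sigma(\gamma^{ab}d\mu)=-2u\Ao^{ab}d\mu$, where $d\mu$ is the area element.
Both $\|\Ao\|_\infty$ and $\|\Rm\|_2$ are $O(\sigma^{-1-\tau})$. Hence
$\mathcal E'\le C\sigma^{-1-\tau}(\mathcal E+\sqrt{\mathcal E})$, and Gronwall's lemma
gives
\[
 \sqrt{\mathcal E(\sigma)}\le C\big(\sqrt{\mathcal E(s)}+s^{-\tau}\big)
 \qquad\text{for all }\sigma\ge s .
\]
Next, let $E_1,E_2$ be an orthonormal frame of $\Sigma_\sigma$. Using
$D_\sigma\nu=-\nabla u$, the Bianchi identity $\dv G=0$ and an integration by parts, we
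find
\[
 \mathcal F'=\int_{\Sigma_\sigma}\big(u(D_\nu G)(\nu,Y)-G(\nabla u,Y)+uH\,G(\nu,Y)\big)
 =\int_{\Sigma_\sigma}u\sum_aG(E_a,D_{E_a}Y).
\]
Thus $|\mathcal F'|\le C\sigma^{-1-\tau}\sqrt{\mathcal E}$. Also
$|\mathcal F(\sigma)|\le C\sigma^{-\tau}\to0$. Integrating from $s$ to infinity proves
\eqref{flux} with $c'=c'(\ve,c)$.

By Proposition~\ref{lapse}(ii), $u=1+O(\sigma^{-\ve/2})\ge\frac12$. So $\Phi$ is a local
diffeomorphism, and it is injective by (e). Finally, $\Phi^*g=u^2d\sigma^2+\gamma$ and
\[
 \partial_\sigma\gamma=2uA=\big(2\sigma^{-1}+O(\sigma^{-1-\ve/2})\big)\gamma .
\]
The error is integrable, so the metrics $\sigma^{-2}\gamma$ with $\sigma\ge s$ are
uniformly equivalent.
\end{proof}

For the second lemma, suppose that $x$ is an asymptotically flat chart with mass $m$.
Consider the orthonormal frame $e_i=\sum_j(g^{-1/2})_{ij}\partial_j$, which satisfies
$De_i=O(|x|^{-1-\tau})$, and the vector field
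\[
 W=\sum_iD_{e_i}e_i=-\sum_i(\dv e_i)\,e_i .
\]
The \emph{Gau\ss\ map} of a surface is $N=(\ip\nu{e_i})_{i=1}^3\colon\Sigma\to\Sp$. Let
$J$ be its Jacobian.

\begin{lemma}[The Gau\ss\ map and the mass]\label{mass}
Let $\sigma$ be large, and let $\Sigma$ be a sphere of class $W^{2,4}$ enclosing
$\{|x|=2\}$, with outer normal $\nu$. Suppose that, at unit scale, $C^{-1}\le|x|\le C$
on $\Sigma$, $|\Sigma|\le C$ and $\|A-\id\|_2=O(\delta)$. Then, at unit scale,
\begin{equation}\label{J}
 \big\|J-(H-1+\ip W\nu)\big\|_1=O(\delta^2),\qquad
 \int\ip W\nu=\frac{8\pi m}\sigma+O(\eta).
\end{equation}
If moreover $H=2$ and $N$ has degree one, then $\mH=m+O(\sigma^{-\ve})$. The constants
may depend on the chart.
\end{lemma}
\begin{proof}
At the original scale,
$W^k=\frac12\sum_i(\partial_ig_{ik}-\partial_kg_{ii})+O(|x|^{-1-2\tau})$. So the flux of
$W$ through large coordinate spheres tends to $8\pi m$. Summing the identity
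\[
 \Ric(X,X)=\dv\big(D_XX-(\dv X)X\big)+(\dv X)^2-\tr(DX\circ DX)
\]
over $X=e_i$ gives $\dv W=\frac12S+O(|x|^{-2-2\tau})=O(|x|^{-3-\ve})$. The divergence
theorem outside $\Sigma$ now gives the second claim of \eqref{J}.

Identify $TM$ with $\R^3$ by the frame. Then $dN=A+B$, where
$BX=\sum_i\ip\nu{D_Xe_i}e_i$ is $O(\delta)$ at unit scale. By skew-symmetry,
$\ip{BX}\nu=0$ for all $X\in TM$. So the trace of $B$ over $T\Sigma$ equals its full
trace, which is $\ip W\nu$. The first claim follows from
$\det(\id+Q)=1+\tr Q+\det Q$ with $Q=A-\id+B$.

If $H=2$ and $N$ has degree one, then $4\pi=\int J=|\Sigma|+8\pi m/\sigma+O(\eta)$.
Insert this in \eqref{hawking}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the family satisfies (a), (b), (c) and (e). By Lemma~\ref{foliation}, it is
a smooth foliation of an open set. The complement of this set is compact by (b). Fix
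$s>\sigma_0$. By Remark~\ref{end}, $M\setminus\{\sigma>s\}$ is compact as well. On
$\{\sigma\ge s\}$, the metric is uniformly equivalent to $d\sigma^2+\sigma^2\Omega$, and
$|\Rm|=O(\sigma^{-2-\tau})$. Theorem~\ref{chart} therefore provides a chart $x$ outside
a compact set, with $|x|$ comparable to $\sigma$ and with the required decay of
$g_{ij}-\delta_{ij}$ and $\Gamma^k_{ij}$. The decay of $\Ric$ and $S$ holds by
assumption. So $(M,g)$ is asymptotically flat.

In this or any other asymptotically flat chart, $|x|$ and $\sigma$ are both comparable
to the distance from a fixed point, near infinity. By Proposition~\ref{umbilic},
Lemma~\ref{mass} applies to the large leaves, and $dN=\id+O(\delta)$ at unit scale. So
$N$ is an orientation preserving covering of $\Sp$ and has degree one. Hence
$\mH(\Sigma_\sigma)=m+O(\sigma^{-\ve})$, and in particular $|m|\ge c^{-1}$.

The opposite implication is the existence theorem of \cite{N1}. We prove it as
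Theorem~\ref{exist}.
\end{proof}

\begin{remark}[Stability and the sign of the mass]\label{stable}
At unit scale, $N$ is a $(1+C\delta)$-bi-Lipschitz diffeomorphism of a large leaf onto
$\Sp$. So the first positive eigenvalue of $-\Delta$ is $2+O(\delta)$. Let $v$ maximize
$\lambda=\int vLv$ subject to $\bar v=0$ and $\|v\|_2=1$. Then $\lambda=O(\delta)$, and
$Lv=\lambda v+\overline{Vv}$ is $O(\delta)$ in $L^2$. By \eqref{form},
$\lambda=-6m/\sigma+O(\eta)$. Thus the large leaves are stable exactly when $m>0$, which
gives the version \cite[Cor.~1.1]{N2} of the theorem.
\end{remark}

\appendix
\section{Coordinates on a bi-Lipschitz Euclidean end}\label{coordinates}

The following result is a special case of \cite[Thm~1.1]{BKN}. The bi-Lipschitz
hypothesis allows a direct proof, by a radial gauge (compare \cite{Uh}) and the almost
linear functions of Jost--Karcher \cite{JK}.

\begin{theorem}[Asymptotically flat coordinates]\label{chart}
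Let $0<\tau<1$ and $s>0$. Let $g$ be a smooth metric on $E=[s,\infty)\times\Sp$ that is
uniformly equivalent to $dr^2+r^2\Omega$ and satisfies $|\Rm|=O(r^{-2-\tau})$. Then
there is a diffeomorphism $x$ from the complement of a compact subset of $E$ onto
$\R^3\setminus\overline{B_1}$ such that $|x|$ is comparable to $r$ and
$|g_{ij}-\delta_{ij}|+|x|\,|\Gamma^k_{ij}|=O(|x|^{-\tau})$.
\end{theorem}
\begin{proof}
\textbf{An almost parallel frame.}
Take an orthonormal frame of $TE$ along $\{r=s\}$ and extend it by parallel transport
along the $r$-lines. Its connection form is a family $\omega_r$ of
$\mathfrak{so}(3)$-valued one-forms on $\Sp$. In norms taken with $\Omega$, the
curvature bound says
\[
 |\partial_r\omega_r|=O(r^{-1-\tau}),\qquad
 |d\omega_r+\omega_r\wedge\omega_r|=O(r^{-\tau}).
\]
By the first estimate, $\omega_r=\omega_\infty+O(r^{-\tau})$ for a continuous form
$\omega_\infty$. By the second, the holonomy of $\omega_r$ around any fixed piecewise
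smooth loop tends to the identity, because the loop is contractible. So $\omega_\infty$
has trivial holonomy, and its parallel transport defines a $C^1$-map
$Q\colon\Sp\to SO(3)$ with $dQ=-\omega_\infty Q$. Rotating the frame by $Q$ gives an
orthonormal $C^1$-frame $(e_i)$ with connection form $Q^{-1}(\omega_r-\omega_\infty)Q$.
Its dual $\R^3$-valued one-form $\theta$ therefore satisfies
$|D\theta|=O(r^{-1-\tau})$ with respect to $g$.

\textbf{A primitive.}
Put $y=\int_s^r\theta(\partial_r)\,dr$, so that $dy-\theta$ vanishes on $\partial_r$.
For an $\Omega$-unit vector $X$ on $\Sp$, we have
\[
 (dy-\theta)(X)=-\theta(X)|_{r=s}+\int_s^rd\theta(X,\partial_r)\,dr=O(r^{1-\tau}),
\]
since $\tau<1$. Thus $|dy-\theta|=O(r^{-\tau})$. It remains to gain one derivative.

\textbf{Local smoothing.}
Fix $\kappa>0$ so small that $r/r(q)\in(\frac12,2)$ on $B(q,10\rho)$, where
$\rho=\kappa\,r(q)$ and $r(q)$ is large. Let $\zeta\colon[0,1]\to B(q,10\rho)$ be a
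geodesic of length at most $6\rho$. Along it, $\theta(\dot\zeta)$ varies by
$O(\rho^{-\tau}|\dot\zeta|)$, so
\begin{equation}\label{geod}
 y(\zeta(1))-y(\zeta(0))=\theta(\dot\zeta(t))+O(\rho^{-\tau}|\dot\zeta|)
 \qquad\text{for every }t .
\end{equation}
Hence no such geodesic is a non-trivial loop. None has conjugate points, as
$\rho^2|\Rm|$ is small. By Klingenberg's lemma, the injectivity radius is at least
$3\rho$ at each $q'\in\overline{B(q,\rho)}$. So $h_{q'}=\frac12d(q',\cdot)^2$ is smooth
on $B(q,2\rho)$. There, Hessian comparison and \eqref{geod} give
\[
 D^2h_{q'}=g+O(\rho^{-\tau}),\qquad
 \theta(\operatorname{grad}h_{q'})=y-y(q')+O(\rho^{1-\tau}).
\]
Put $q_i^\pm=\exp_q(\pm\rho e_i)$ and
$x_q^i=y^i(q)+(h_{q_i^-}-h_{q_i^+})/(2\rho)$. Then $x_q(q)=y(q)$, and
$y(q_i^+)-y(q_i^-)=2\rho\,\theta(e_i)+O(\rho^{1-\tau})$ by \eqref{geod}. Therefore
\begin{equation}\label{local}
 r^{-1}|x_q-y|+|dx_q-\theta|+r|D^2x_q|=O(r^{-\tau})\qquad\text{on }B(q,2\rho).
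\end{equation}

\textbf{Gluing.}
Take a sufficiently fine finite net in $[1,2]\times\Sp$ and dilate it by large powers of
$2$. This gives points $q_\alpha$ such that the balls $B(q_\alpha,\rho_\alpha)$ cover a
neighbourhood of infinity and the doubled balls have bounded overlap. Cut-off functions
of $h_{q_\alpha}/\rho_\alpha^2$, divided by their sum, form a partition of unity
$\chi_\alpha$ with $|D^k\chi_\alpha|=O(r^{-k})$ for $k\le2$. Define
$x=\sum_\alpha\chi_\alpha x_{q_\alpha}$. On $B(q_\beta,\rho_\beta)$, we have
$x=x_{q_\beta}+\sum_\alpha\chi_\alpha(x_{q_\alpha}-x_{q_\beta})$. So \eqref{local} gives
\[
 |dx-\theta|+r|D^2x|=O(r^{-\tau}).
\]
These are the required estimates, because $g^{ij}=\ip{dx^i}{dx^j}$ and
$\Gamma^k_{ij}=-D^2x^k(\partial_i,\partial_j)$.

\textbf{The map $x$ is a chart.}
Restrict $x$ to a region $\{r\ge r_0\}$ on which $\frac12|X|\le|dx(X)|\le2|X|$. Choose
$R>1+\max_{r=r_0}|x|$ and let $U=\R^3\setminus\overline{B_R}$. The region is complete,
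so a smooth path in $\R^3$ lifts under $x$ until the lift reaches $\{r=r_0\}$. Lifting a
segment of length $3R$ from a distant point shows that $x^{-1}(U)\ne\emptyset$. Paths in
$U$ lift entirely, so $x^{-1}(U)\to U$ is a covering. As $U$ is simply connected, a
component $U'$ of $x^{-1}(U)$ is mapped diffeomorphically onto $U$.

The set $U'\cap\{|x|\ge2R\}$ is closed in $E$, is not compact, and has compact boundary.
Hence it contains $\{r>r_1\}$ for some $r_1$. Integrating along $r$-lines and along
lifted rays shows that $|x|$ is comparable to $r$. Finally, compose $x$ with a radial
diffeomorphism $\{|x|\ge2R\}\to\{|x|\ge1\}$ that is the identity near infinity.
\end{proof}

\section{Existence of the foliation}\label{existence}

We perturb coordinate spheres with a free centre, as in \cite{Ye,Hu,EK}. The field
$e_i+x^iW$ below is a frame version of the centre of mass integrand, whose divergence is
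used in the same way in \cite{EK}. Constants may now depend on the chart.

\begin{theorem}[Existence, \cite{N1}]\label{exist}
If $(M,g)$ is $C^2_{\frac12+\ve}$-asymptotically flat with $m\ne0$, then there is a
constant $c$ such that a family as in Theorem~\ref{main} exists for all large
$\sigma_0$.
\end{theorem}
\begin{proof}
\textbf{Two fluxes.}
At the original scale, we have
\begin{gather*}
 \dv(e_i+x^iW)=\ip{\operatorname{grad}x^i-e_i}W+x^i\dv W=O(|x|^{-2-\ve}),\\
 \dv G(e_i,\cdot)=\ip G{De_i}=O(|x|^{-3-2\tau}).
\end{gather*}
Let $\Sigma$ be as in Lemma~\ref{mass}. Integrate the first identity between
$\{|x|=2\}$ and $\Sigma$, and the second outside $\Sigma$. At unit scale, which we use
from now on, this gives
\begin{equation}\label{fluxes}
 \int\big(N+\ip W\nu\,x\big)=O(\eta),\qquad \int G(\nu,e_i)=O(\delta^2).
\end{equation}

\textbf{One sphere.}
The Euclidean unit sphere with centre $\xi$, where $|\xi|<1$, is the radial graph over
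$\Sp\ni n$ of $\rho_\xi(n)=\xi\cdot n+\sqrt{1-|\xi|^2+(\xi\cdot n)^2}$. Let $\Pi$ be the
$L^2(\Sp)$-orthogonal projection onto the complement of the linear functions, and put
\[
 \mathcal C_\sigma=\big\{(\xi,w):\ |\xi|\le\sigma^{-\ve/2},\ \Pi w=w,\
 \|w\|_{W^{2,4}(\Sp)}\le\Lambda\delta\big\}.
\]
For $(\xi,w)\in\mathcal C_\sigma$, let $\Sigma$ be the radial graph of $\rho_\xi+w$. The
Euclidean mean curvature operator $W^{2,4}\to L^4$ is smooth near the constant $1$, has
derivative $-(\Delta_\Omega+2)$ there, and maps $\rho_\xi$ to $2$. Near $\Sigma$, the
metric is $O(\delta)$-close to the Euclidean one in $C^1$. Hence
\begin{equation}\label{linear}
 \|H-2+(\Delta_\Omega+2)w\|_{L^4(\Sp)}\le\big(C_0+o(1)\big)\delta
 \qquad\text{as }\sigma\to\infty,
\end{equation}
with $C_0$ independent of $\Lambda$. Moreover, Lemma~\ref{mass} applies to $\Sigma$, and
$N=x-\xi+O(\delta)$ has degree one. In particular, $\int NJ=\int_{\Sp}n=0$. Inserting
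\eqref{J} and \eqref{fluxes}, we get
\begin{equation}\label{balance}
 \int(H-2)N=-\int\big(N+\ip W\nu(x-\xi)\big)+O(\delta^2)
 =\frac{8\pi m}\sigma\,\xi+O(\eta).
\end{equation}
Consider the map
\[
 (\xi,w)\longmapsto\Big(\xi-\frac\sigma{8\pi m}\int(H-2)N,\ \
 w+(\Delta_\Omega+2)^{-1}\Pi(H-2)\Big).
\]
Fix $\Lambda$ large compared with $C_0$, and then let $\sigma$ be large. By
\eqref{linear} and \eqref{balance}, this map sends $\mathcal C_\sigma$ into
$\frac12\mathcal C_\sigma$. It is weakly continuous, since $W^{2,4}$ embeds compactly in
$C^1$ and $H$ is affine in the second derivatives. The set $\mathcal C_\sigma$ is convex
and weakly compact, so the Schauder--Tychonoff theorem provides a fixed point. There,
$H-2$ is a linear function of $n$ and $\int(H-2)N=0$. As $N$ is close to $n$, it follows
that $H=2$.

\textbf{The family.}
Let $\mathcal S$ be the set of all $(\sigma,\xi,w)$ with $\sigma>\sigma_0$,
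$(\xi,w)\in\mathcal C_\sigma$ and $H=2$. The corresponding spheres are smooth by
elliptic regularity, and $\mH=m+O(\sigma^{-\ve})$ by Lemma~\ref{mass}. So they are
$c$-regular for a fixed $c$, and $L$ is invertible on each of them. Each such $(\xi,w)$
is a fixed point and therefore lies in $\frac12\mathcal C_\sigma$. Also, $(\xi,w)$ are
coordinates on the functions near $1$, because $\xi\cdot n$ is the odd part of
$\rho_\xi$. Hence the projection $\mathcal S\to(\sigma_0,\infty)$ is a local
homeomorphism by the implicit function theorem. It is proper by elliptic regularity, so
it is a covering. Any sheet is a smooth family $\{\Sigma_\sigma\}_{\sigma>\sigma_0}$
satisfying (c). The uniqueness part of the implicit function theorem gives (a).
Condition (d) holds because $|A|^2+\Ric(\nu,\nu)\le3\sigma^{-2}$ at the original scale.

Finally, let $Y=\sum_iY^ie_i$ with $|Y|\le1$. By \eqref{poincare},
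$\|Y^i-\overline{Y^i}\|_1\le C(\delta+\|D^\top Y\|_2)$. Together with the second
estimate in \eqref{fluxes}, this proves \eqref{flux}. By Proposition~\ref{lapse}(ii),
the lapse function is positive. So the radial functions $\sigma(\rho_\xi+w)$ of the
spheres increase strictly with $\sigma$, and they tend to infinity. This gives (e) and,
by Remark~\ref{end}, also (b).
\end{proof}

\end{document}
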